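\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\p}{\partial}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Local data for the polyharmonic operator]{Inverse problems with local data for the perturbed polyharmonic operator with coefficients of negative order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $(-\Delta)^m+A\cdot D+q$, $m\ge2$, in a bounded domain of $\R^n$, $n\ge3$. We prove that its Dirichlet-to-Neumann map, with inputs and measurements restricted to an arbitrary nonempty open part of the boundary, determines $A\in W^{1-s,p}$ and $q\in W^{-s,p}$ whenever $1<p<\infty$ and $s+n/p\le m$. In particular every $s<m$ is allowed. The proof rests on a Carleman estimate for a pair of equations in thin tubes around the diagonal of $\R^n\times\R^n$.
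\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded connected open set with smooth boundary, and let $m\ge2$ be an integer. We study the operator
$$
\mathcal L_{A,q}=(-\Delta)^m+A\cdot D+q,\qquad D=-i\nabla .
$$
Its coefficients are complex distributions on $\R^n$, supported in $\overline\Omega$, such that
\begin{equation}\label{class}
A\in W^{1-s,p}(\R^n,\C^n),\quad q\in W^{-s,p}(\R^n),\qquad 1<p<\infty,\quad s+\frac np\le m .
\end{equation}
Here $W^{s,p}$ is the Bessel potential space, and each coefficient may have its own pair $(s,p)$. The pairing $\<\cdot,\cdot\>$ is always bilinear.

Write $\gamma u=(\p_\nu^ju|_{\p\Omega})_{0\le j<m}$, and suppose that $0$ is not a Dirichlet eigenvalue of $\mathcal L_{A,q}$. Then each $f\in\prod_{j<m}H^{m-j-1/2}(\p\Omega)$ is the trace $\gamma u$ of exactly one solution $u\in H^m(\Omega)$ of $\mathcal L_{A,q}u=0$. The Dirichlet-to-Neumann map is given by
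$$
\<\mathcal N_{A,q}f,g\>=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\int_\Omega\p^\alpha u\,\p^\alpha w\,dx+\<A,wDu\>+\<q,uw\>,
$$
where $w\in H^m(\Omega)$ and $\gamma w=g$; see the appendices. We ask whether $A$ and $q$ can be found when both $f$ and $g$ are confined to a small part of the boundary.

\begin{Theorem}\label{main}
Let $n\ge3$, $m\ge2$, and let $\Gamma\subset\p\Omega$ be open and nonempty. Let $A_1,q_1$ and $A_2,q_2$ be supported in $\overline\Omega$ and satisfy \eqref{class}, and assume that $0$ is not a Dirichlet eigenvalue of $\mathcal L_{A_1,q_1}$ or $\mathcal L_{A_2,q_2}$. If
$$
\<\mathcal N_{A_1,q_1}f,g\>=\<\mathcal N_{A_2,q_2}f,g\>\quad\text{for all $f,g$ supported in }\Gamma,
$$
then $A_1-A_2$ and $q_1-q_2$ are supported in $\p\Omega\setminus\Gamma$. In particular $A_1=A_2$ and $q_1=q_2$ in $\Omega$.
\end{Theorem}

The exceptional set is unavoidable, since coefficients supported in $\p\Omega\setminus\overline\Gamma$ do not affect the data. The range $s<m$ is optimal up to its endpoint, because a potential which multiplies $H^m$ into $H^{-m}$ must lie locally in $H^{-m}$. We do not reach the optimal integrability. The scale invariant condition would be $s+n/p\le2m$, and we prove nothing when $s+n/p>m$ or $p=\infty$.
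\medskip

With data on the whole boundary, Krupchyk, Lassas and Uhlmann \cite{KLU} determined Lipschitz $A$ and bounded $q$. Assylbekov \cite{As} first treated coefficients of negative order, namely $A\in W^{1-m/2,2n/m}$ and $q\in W^{-m/2+\delta,2n/m}$ with $n>m$, and Assylbekov and Iyer \cite{AI} removed the restriction $n>m$. Brown and Gauthier \cite{BG} used the averaging method of Haberman and Tataru \cite{HT} to reach $s<m/2+1$, $s+n/p<m$, $p\ge2$, and they proposed $s=m$ as the true threshold. All these classes are contained in \eqref{class}. Perturbations of higher order are studied in \cite{BGF}. The full data theorem of \cite{KU} for $q\in L^{n/2m}$ is not covered by our result.

The earlier partial data results for polyharmonic operators that we know of concern much more regular coefficients. They also need large or specially placed measurement sets \cite{KLU2,BKS,BK}, or they treat the linearized problem \cite{AJS}. For second order operators, the problem with an arbitrary $\Gamma$ was recently solved for smooth metrics in \cite{OAI}. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} simplified the argument and covered bounded potentials. Feizmohammadi and Krupchyk \cite{FK} found another proof for smooth Euclidean potentials.
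\medskip

In place of products $u_1(x)u_2(y)$ of solutions, we use functions $U(x,y)$ which solve one equation in $x$ and the other in $y$, but only near the diagonal. Working on the product space, with tubes whose radius has a concave logarithm, is an idea of \cite{OAI,CFKU}. The radius \eqref{radius} is adapted from those papers, and Proposition~\ref{transfer} is a version of their first continuation step. They continue a Green kernel outside the tube, while we solve the equations inside it by H\"ormander's $L^2$ method \cite{Ho}. The new ingredients are the Carleman estimate of Proposition~\ref{carleman} and the graded norms in which distributional coefficients become small perturbations. The identity behind the estimate is of the type used in tensor tomography \cite{PS}. The use of a Kelvin transform follows \cite{DKSU}.
\medskip

Section~\ref{tubes} solves the pair of equations in tubes. Section~\ref{local} deduces a local uniqueness result, and Section~\ref{proof} proves Theorem~\ref{main}. Mapping properties of the perturbations are collected in Appendix~\ref{appA}. Well-posedness and unique continuation are treated in Appendix~\ref{appB}.

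By Sobolev embedding we may fix $0<\delta\le1/2$ such that all four coefficients satisfy \eqref{class} with $(s,p)=(m-\delta,n/\delta)$. Let $\mathcal V$ be the space of operators $V=A\cdot D+q$ with compactly supported coefficients in these spaces, and let $\|V\|$ be the sum of their norms. This class is stable under transposition, smooth multipliers and smooth changes of variables. We write $B_r=B(0,r)$, $\|u\|_{H^s_\scl}=\|\<hD\>^su\|_{L^2}$, and $H^{s,s'}=H^s_x\otimes H^{s'}_y$ for the Hilbert tensor product.

\section{Carleman estimates and solutions in thin tubes}\label{tubes}
In this section and the next, $V_1,V_2\in\mathcal V$, the operator $L_1=\Delta^m+V_1$ acts in $x$, and $L_2=\Delta^m+V_2$ acts in $y$. They commute on $H^{m,m}_{\rm loc}$. A \emph{joint solution} is a function $U\in H^{m,m}_{\rm loc}$ with $L_1U=L_2U=0$.

Let $\varepsilon_0>0$ be a small constant. A smooth function $\rho=e^\psi$ on $\R^n$ is \emph{admissible} if, with $\beta=(\varepsilon_0/\rho)^{1/3}$,
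\begin{equation}\label{adm}
\psi''\le-I,\qquad 1+|y|\le\beta,\qquad|\p^\alpha\psi|\le\beta^{|\alpha|}\quad(1\le|\alpha|\le4).
\end{equation}
Put $v=x-y$, $z=v/\rho(y)$ and $T_\rho=\{(x,y):|z|<1\}$. For $\Lambda\ge\Lambda_0$, a large constant, let
$$
\tau=\frac{\Lambda}{\rho\,(1-|z|)},\qquad\omega=(1-|z|)^{2\Lambda}e^{-2\Lambda|y|^2},\qquad\|U\|_j^2=\int_{T_\rho}|U|^2\tau^{-2j}\omega .
$$
All constants up to the end of the proof of Proposition~\ref{solve} are independent of $\rho$ and $\Lambda$, and $j$ stays in a bounded range.

Since $\rho\beta\le1$, there is $c>0$ such that for $X=(x,y)\in T_\rho$ the \emph{cell} $B(x,c/\tau)\times B(y,c/\tau)$ lies in $T_\rho$, and $\tau$ and $\omega$ vary on it by bounded factors. Let $|U|_{X,s,s'}$ be the $H^{s,s'}$ norm of $U$ after this cell is rescaled to $B_1\times B_1$, and set
$$
\|U\|_{s,s',j}^2=\int_{T_\rho}|U|_{X,s,s'}^2\,\tau^{-2j}\omega\,dX .
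$$
Decreasing $c$ gives an equivalent norm, and $\|U\|_{0,0,j}\asymp\|U\|_j$.

\begin{Proposition}\label{solve}
Suppose that $\|V_1\|$ and $\|V_2\|$ are sufficiently small, and that $\rho$ is admissible. If $L_2f_1=L_1f_2$ in $T_\rho$ and the right side below is finite, then there is $U$ with $L_1U=f_1$, $L_2U=f_2$ and
$$
\|U\|_{m,m,0}\le C\big(\|f_1\|_{-m,m,0}+\|f_2\|_{m,-m,0}\big).
$$
\end{Proposition}

We first treat the pair $(\Delta_x,\Delta_y)$. Let $\mathcal P_\ell$ be the space of homogeneous harmonic polynomials in $v$ of degree $\ell$, with the Fischer product $(Y,Y')=\overline{Y'}(\p)Y$. Put $\nu=\ell+n/2-1$ and $a_i=\p_{v_i}$. The adjoint of $a_i$ is $X_i:\mathcal P_\ell\to\mathcal P_{\ell+1}$, given by $X_iY=v_iY-|v|^2a_iY/(2\nu)$. On $\mathcal P_\ell$,
\begin{equation}\label{comm}
\sum_i|a_iY|^2=\ell|Y|^2,\qquad a_iX_k=\delta_{ik}+X_ka_i-\nu^{-1}X_ia_k .
\end{equation}
For $\ell\ge1$ let
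$$
\gamma_\ell=\frac{2}{2\ell+n-1}\Big(1-\frac1{2\ell^2+\ell}\Big).
$$

\begin{Proposition}\label{algebra}
Let $\phi$ be smooth and convex, $Z=\nabla-\nabla\phi$ and $Z^*=-\nabla-\nabla\phi$. For $w\in C_0^\infty(\R^n,\mathcal P_\ell)$ put $G(w)=\|Zw\|^2-\nu^{-1}\|a\cdot Zw\|^2$, with $L^2$ norms. Then
\begin{align}
\|X\cdot Zw\|^2&=\|a\cdot Z^*w\|^2+G(w)+2\int\sum_{i,k}\phi_{ik}(a_iw,a_kw),\label{G1}\\
G(w)&\ge\frac{n-2}{2\nu}\|Zw\|^2,\label{G2}\\
G(w)&\ge\gamma_\ell\|a\cdot Z^*w\|^2\qquad(\ell\ge1),\label{G3}\\
G(w)&\ge\tfrac14\|\nabla w\|^2-6\big\||\nabla\phi|w\big\|^2.\label{G4}
\end{align}
The first three statements also hold for $w\in\mathcal P_\ell$ and constant vectors $Z\in\C^n$, $Z^*=\overline Z$, with the integral omitted.
\end{Proposition}

\begin{proof}
We have $[Z_i^*,Z_k]=2\phi_{ik}$. By \eqref{comm},
$$
\|X\cdot Zw\|^2=G(w)+\sum_{i,k}\int(a_iZ_kw,a_kZ_iw),
$$
and integration by parts gives \eqref{G1}. In the same way,
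$$
\|a\cdot Zw\|^2=\sum_{i,k}\int(a_iZ_k^*w,a_kZ_i^*w)+2\int\sum_{i,k}\phi_{ik}(a_iw,a_kw).
$$
The right side is at most $\ell\|Z^*w\|^2+2\ell\int\Delta\phi\,|w|^2=\ell\|Zw\|^2$. This proves \eqref{G2}.

The case $\ell=0$ of \eqref{G4} is clear, so let $\ell\ge1$. For a real unit vector $e$ we claim that
\begin{equation}\label{real}
|e\cdot aY|^2\le b|Y|^2,\qquad b=\frac{\ell(\ell+n-3)}{2\ell+n-4}.
\end{equation}
Take $e=e_1$ and $N=v_1a_1$, and let $\Delta'$ be the Laplacian in the remaining variables $v'$. Since $Y$ is harmonic and the spherical Laplacian is nonpositive,
$$
(N(N-1)Y,Y)=|a_1^2Y|^2=(|v'|^2\Delta'Y,Y)\le((\ell-N)(\ell-N+n-3)Y,Y).
$$
The terms $N^2$ cancel, and \eqref{real} follows.

We apply \eqref{real} to $a\cdot\nabla\phi$ pointwise, and to $a\cdot\nabla$ by Plancherel's theorem. Note that $\|Zw\|^2\ge\|\nabla w\|^2+\||\nabla\phi|w\|^2$. As $b\le2\nu/3$, we get \eqref{G4}. Normalize $\|Zw\|=1$ and write $\alpha=\|a\cdot Zw\|^2\le\ell$. The parallelogram law gives $\|a\cdot Z^*w\|^2\le2b-\alpha$. If $n\ge4$, then $2b\le\nu$, and so $G(w)\ge\nu^{-1}\|a\cdot Z^*w\|^2$. If $n=3$, the quotient $(1-\alpha/\nu)/(2b-\alpha)$ decreases in $\alpha$ and equals $\gamma_\ell$ at $\alpha=\ell$. This proves \eqref{G3}. The constant case is identical.
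\end{proof}

Fix $j\ge0$. A function $H$ on $T_\rho$ which is harmonic in $x$ has an expansion $H=\sum H_\ell(y)$ with $H_\ell(y)\in\mathcal P_\ell$. In polar coordinates, $\|H\|_j^2=\sum_\ell\int M_\ell|H_\ell|^2dy$, where
\begin{equation}\label{beta}
M_\ell(y)=|S^{n-1}|\,\Lambda^{-2j}e^{-2\Lambda|y|^2}\rho^{2\ell+n+2j}\,\frac{\mathrm B(2\ell+n,2\Lambda+2j+1)}{n(n+2)\cdots(n+2\ell-2)}.
\end{equation}
We test such functions against finite sequences $t=(t_\ell)$, $t_\ell\in C_0^\infty(\R^n,\mathcal P_\ell)$, by $\<H,t\>=\sum\int t_\ell(\p_v)H_\ell\,dy$. The dual norm is $\tn t^2=\sum\int|t_\ell|^2M_\ell^{-1}dy$. In the coordinates $(y,v)$ the operator $\Delta_y$ becomes $(\nabla_y-\nabla_v)^2$. Therefore
$$
\<\Delta_yH,t\>=\<H,\mathcal Dt\>,\qquad(\mathcal Dt)_\ell=\Delta t_\ell+2X\cdot\nabla t_{\ell-1}.
$$
Put $\Lambda_\ell=\Lambda+\ell$ and $(\kappa t)_\ell=\Lambda_\ell t_\ell/\rho$.

\begin{Proposition}\label{carleman}
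If $\varepsilon_0$ is small enough and $\rho$ is admissible, then
\begin{equation}\label{carl}
\tn{\kappa t}+\tn{\nabla t}+\tn{\kappa^{-1}\Delta t}\le C\Lambda^{-1/2}\tn{\mathcal Dt}.
\end{equation}
Moreover, let $k\in\C^n\setminus\{0\}$ and let $g\in L^2(B_1)$ be harmonic. Then there is a harmonic $H$ in $B_1$ with
\begin{equation}\label{fixedk}
(k-\nabla)^2H=g,\qquad\|H\|_{L^2(B_{1/2})}\le C|k|^{-1}\|g\|_{L^2(B_1)}.
\end{equation}
\end{Proposition}

\begin{proof}
Define $\theta_\ell$ by $\theta_\ell/\theta_{\ell-1}=1+\gamma_\ell$. Since $\gamma_\ell=2/(2\ell+n-1)+O(\ell^{-3})$, we can normalize it so that $\theta_\ell=(2\ell+n+1)(1+O(\ell^{-2}))$. Let
$$
p_\ell=(2\Lambda_\ell+2j+n+1)(2\Lambda_\ell+2j+n+2),\qquad\sigma_\ell^2=p_\ell/\theta_\ell\asymp\Lambda_\ell^2/(\ell+1).
$$
By \eqref{beta}, $M_\ell/M_{\ell+1}=\rho^{-2}p_\ell/(2\ell+n+1)$. The product of the factors $\theta_\ell/(2\ell+n+1)$ converges. Hence, for a suitable $N_0$,
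$$
M_\ell^{-1}\asymp N_\ell e^{2\phi_\ell},\qquad N_{\ell+1}=\sigma_\ell^2N_\ell,\qquad\phi_\ell=\Lambda|y|^2-(\ell+j+n/2)\psi .
$$
By \eqref{adm}, $\phi_\ell''\ge\Lambda_\ell I$ and $|\p^\alpha\phi_\ell|\le C\Lambda_\ell\beta^{|\alpha|}$ for $1\le|\alpha|\le4$.

Let $Z_\ell=\nabla-\nabla\phi_\ell$, $P_\ell=Z_\ell\cdot Z_\ell$, $u_\ell=N_\ell^{1/2}e^{\phi_\ell}t_\ell$ and $w_\ell=u_\ell/\rho$. Then $\tn{\mathcal Dt}^2\asymp\sum\|F_\ell\|^2$, where
$$
F_\ell=P_\ell u_\ell+2\sigma_{\ell-1}X\cdot Z_\ell w_{\ell-1}.
$$
We shall bound this sum from below by a multiple of
$$
\mathcal E=\sum_\ell\Lambda_\ell\big(\|\beta^{-1}\nabla w_\ell\|^2+\Lambda_\ell^2\|w_\ell\|^2\big).
$$

We start with the cross terms. Since $\rho Z_\ell\rho^{-1}=Z_{\ell-1}$ and $\rho Z_\ell^*\rho^{-1}=Z_{\ell+1}^*$,
$$
\int(P_\ell u_\ell,X\cdot Z_\ell w_{\ell-1})=\int(a\cdot Z_{\ell+1}^*w_\ell,P_{\ell-1}^*u_{\ell-1})+\int(a\cdot Ru_\ell,w_{\ell-1}),
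$$
where $R=Z_\ell^*P_\ell-P_{\ell-2}Z_{\ell+2}^*$. With $Z=Z_\ell$ and $\chi=2\nabla\psi$,
$$
R=[Z^*,Z\cdot Z]-(Z\cdot Z)\chi+(Z\cdot\chi+\chi\cdot Z-|\chi|^2)(Z^*+\chi).
$$
Thus $R$ has order two. Its coefficients of order $i$ are $O(\Lambda_\ell^{2-i}\beta^{3-i})$, and the gradients of the leading ones are $O(\beta^2)$. We integrate by parts once and use $\sigma_{\ell-1}\sqrt\ell\le C\Lambda_\ell$ and $\rho\beta=\varepsilon_0\beta^{-2}$. This shows that the terms containing $R$ contribute at most $C\varepsilon_0\mathcal E$ to $\sum\|F_\ell\|^2$. The Cauchy--Schwarz inequality for the other cross terms gives
\begin{align*}
\sum\|F_\ell\|^2\ge{}&\sum\big(\|P_\ell u_\ell\|^2-\|P_\ell^*u_\ell\|^2\big)\\
&+4\sum\big(\sigma_\ell^2\|X\cdot Z_{\ell+1}w_\ell\|^2-\sigma_{\ell-1}^2\|a\cdot Z_{\ell+1}^*w_\ell\|^2\big)-C\varepsilon_0\mathcal E .
\end{align*}
For $P=e^\phi\Delta e^{-\phi}$ we have the usual identity
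\begin{equation}\label{usual}
\|Pu\|^2-\|P^*u\|^2=2\int\big(4\phi''(\nabla u,\nabla\bar u)+4\phi''(\nabla\phi,\nabla\phi)|u|^2-\Delta^2\phi\,|u|^2\big).
\end{equation}
So the first sum is at least $-C\varepsilon_0\mathcal E$.

For the second sum, let $\ell\ge1$. As $\gamma_\ell\le1/\ell$,
$$
\sigma_{\ell-1}^2/\sigma_\ell^2=(1+\gamma_\ell)p_{\ell-1}/p_\ell\le1+\gamma_\ell(1-c\ell/\Lambda_\ell).
$$
By \eqref{G1} and \eqref{G3}, the $\ell$th term is therefore at least
\begin{equation}\label{mainterm}
\sigma_\ell^2\big(c\ell\Lambda_\ell^{-1}G(w_\ell)+2\ell\Lambda_\ell\|w_\ell\|^2\big)\ge c'\Lambda_\ell\big(G(w_\ell)+\Lambda_\ell^2\|w_\ell\|^2\big).
\end{equation}
The last bound also holds for $\ell=0$, since then $G(w)=\|Z_1w\|^2\ge\Lambda\|w\|^2$.

Let $\chi_1=1/(2\beta)$ and $\chi_2=(1-\chi_1^2)^{1/2}$. These have bounded gradients, and $\sum\chi_i\nabla\chi_i=0$, so
$$
G(w)\ge G(\chi_1w)+G(\chi_2w)-C\|w\|^2.
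$$
By \eqref{G2} and \eqref{G4}, $\|\beta^{-1}\nabla w_\ell\|^2\le CG(w_\ell)+C\Lambda_\ell^2\|w_\ell\|^2$. Hence $\sum\|F_\ell\|^2\ge c\,\mathcal E$ when $\varepsilon_0$ is small. Since $\rho\beta\le1$, this bounds the first two terms in \eqref{carl}. For the third, use $\Delta t=\mathcal Dt-2X\cdot\nabla t$ and $\tn{\kappa^{-1}X\cdot\nabla t}\le C\tn{\nabla t}$.

For \eqref{fixedk}, repeat the computation with $\rho=1$, $j=0$, $\Lambda=\Lambda_0$, no variable $y$, and $Z=-k$. There are no error terms. By \eqref{G2} and the term containing $G$ in \eqref{mainterm},
$$
\tn{(k\cdot k)t-2(k\cdot X)t}\ge c|k|\,\tn t .
$$
The Hahn--Banach theorem now gives $H$.
\end{proof}

\begin{Proposition}\label{L2}
Let $\rho$ be admissible.

{\rm(i)} The equation $\Delta_xU=f$ has a solution with $\|U\|_j\le C\Lambda^{1/2}\|f\|_{j+2}\le C\|f\|_{j+1}$.

{\rm(ii)} If $j\ge0$ and $\Delta_yf_1=\Delta_xf_2$, then the system $\Delta_xU=f_1$, $\Delta_yU=f_2$ has a solution with $\|U\|_j\le C(\|f_1\|_{j+1}+\|f_2\|_{j+1})$.
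\end{Proposition}

\begin{proof}
Let $\|\cdot\|_j^*$ be the norm dual to $\|\cdot\|_j$. On the unit ball put $\phi=-(\Lambda+j)\log(1-|z|)$. Then $\phi''\ge c\Lambda I$ and $\phi''(\nabla\phi,\nabla\phi)\ge c\Lambda^3(1-|z|)^{-4}$. Since $\Delta^2|z|\le0$ in distributions for $n\ge3$, we also have
$$
\Delta^2\phi\le C\Lambda\big(|z|^{-1}+(1-|z|)^{-4}\big).
$$
Apply \eqref{usual} to mollifications of $\phi$, pass to the limit, and absorb the term $|z|^{-1}$ by Hardy's inequality. For $\Theta\in C_0^\infty(B_1)$ this gives
$$
\Lambda^3\|(1-|z|)^{-2}e^\phi\Theta\|^2\le C\|e^\phi\Delta\Theta\|^2 .
$$
After integration in $y$ it reads $\|\Theta\|_{j+2}^*\le C\Lambda^{1/2}\|\Delta_x\Theta\|_j^*$. Part (i) follows by duality.

For (ii), choose $U^1$ with $\Delta_xU^1=f_1$ and $\|U^1\|_{j-1}\le C\Lambda^{1/2}\|f_1\|_{j+1}$. The distribution $g=f_2-\Delta_yU^1$ is harmonic in $x$, so its Taylor coefficients $g_\ell$ are distributions in $y$. We estimate $\<g,t\>$.

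Let $e(z)$ be a smooth radial function comparable to $(1-|z|)^{2\Lambda+2j}$, with $|\nabla^ie|\le C(\rho\tau)^ie$ for $i\le2$. Put
$$
\Theta=e(z)\sum_\ell c_\ell\,\rho^{-\ell-n}\,t_\ell(y)(z),\qquad c_\ell^{-1}|Y|^2=\int_{B_1}|Y|^2e\,dz\quad(Y\in\mathcal P_\ell).
$$
Then $\int H\Theta=\<H,t\>$ for $H$ harmonic in $x$. Cutting off near $|z|=1$ and passing to the limit, we get
$$
\<g,t\>=\int f_2\Theta-\int U^1\Delta_y\Theta .
$$
By \eqref{beta}, multiplication of $\Theta$ by $\tau^{\pm1}$ has the same effect on the norms, up to constants, as replacing $t$ by $\kappa^{\pm1}t$. In particular $\|\Theta\|_{j+1}^*\le C\tn{\kappa t}$.

In $\Delta_y\Theta$, a derivative falling on $\rho^{-\ell-n}$ costs $C\Lambda_\ell\beta\le C\Lambda_\ell/\rho$. A derivative falling on $z$ costs $C\tau$, by the bounds for $e$ and the interior estimates for harmonic functions on cells. Thus
$$
\|\Delta_y\Theta\|_{j-1}^*\le C\big(\tn{\kappa t}+\tn{\nabla t}+\tn{\kappa^{-1}\Delta t}\big).
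$$
By \eqref{carl}, $|\<g,t\>|\le C(\|f_1\|_{j+1}+\|f_2\|_{j+1})\tn{\mathcal Dt}$. The Hahn--Banach theorem gives $H$, harmonic in $x$, with $\<H,\mathcal Dt\>=\<g,t\>$ for all $t$ and with the required bound. Then $\Delta_yH=g$, and we take $U=U^1+H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{solve}]
\emph{Step 1: Sobolev norms.} We show that the two problems of Proposition~\ref{L2} can be solved with
\begin{align}
\|U\|_{s+2,s'+2,j}&\le C\big(\|f_1\|_{s,s'+2,j+1}+\|f_2\|_{s+2,s',j+1}\big),\label{K1}\\
\|U\|_{s+2,-m,j}&\le C\|f\|_{s,-m,j+1},\label{K2}
\end{align}
for the system and for the single equation respectively.

Cover $T_\rho$ by cells $Q$ with bounded overlap, and take a subordinate partition of unity $\chi_Q$ whose derivatives of order $i$ are $O(\tau^i)$. Let $R_x,R_y$ be local right inverses of $\Delta_x,\Delta_y$ on $Q$, given by a cutoff followed by the Newtonian potential. Then
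$$
U_Q=R_xf_1+R_yf_2-R_xR_y\Delta_yf_1
$$
solves the system on $Q$ and gains the factor $\tau^{-2}$ in $H^{s+2,s'+2}$. The differences $U_Q-U_{Q'}$ are harmonic in $(x,y)$, hence smooth with interior estimates. So $U^0=\sum\chi_QU_Q$ solves the system up to a compatible error whose $\|\cdot\|_{j+1}$ norm is bounded by the right side of \eqref{K1}. Remove this error by Proposition~\ref{L2}(ii). The resulting $U$ differs from $U_Q$ on $Q$ by a harmonic function, and \eqref{K1} follows.

The same argument in $x$ alone gives \eqref{K2} with $0$ in place of $-m$. In general, use the partition of unity to write $f=\sum_{|\alpha|\le m}\p_y^\alpha f_\alpha$ with $\|f_\alpha\|_{s,0,j+1-|\alpha|}\le C\|f\|_{s,-m,j+1}$, and solve for each $f_\alpha$.

\emph{Step 2: powers of the Laplacian.} Define Banach spaces by the norms
\begin{align*}
\|U\|_{\mathcal X_0}&=\sum_{0\le i,i'\le m}\|\Delta_x^i\Delta_y^{i'}U\|_{m-2i,m-2i',i+i'},\\
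\|(f_1,f_2)\|_{\mathcal X_1}&=\sum_{0\le i\le m}\big(\|\Delta_y^if_1\|_{-m,m-2i,m+i}+\|\Delta_x^if_2\|_{m-2i,-m,m+i}\big),\\
\|g\|_{\mathcal X_2}&=\|g\|_{-m,-m,2m}.
\end{align*}
Let $\mathsf dU=(L_1U,L_2U)$ and $\mathsf d(f_1,f_2)=L_1f_2-L_2f_1$, so that $\mathsf d^2=0$. Let $\mathsf d_0$ be the same maps with $V_1=V_2=0$.

Applying \eqref{K2} $m$ times shows that $\mathsf d_0:\mathcal X_1\to\mathcal X_2$ is onto, with a uniform bound. Next let $\mathsf d_0(f_1,f_2)=0$. Put $U_{m,i'}=\Delta_y^{i'}f_1$ and $U_{i,m}=\Delta_x^if_2$. For $i,i'<m$, in decreasing order of $i+i'$, use \eqref{K1} to solve
$$
\Delta_xU_{i,i'}=U_{i+1,i'},\qquad\Delta_yU_{i,i'}=U_{i,i'+1}.
$$
The data are compatible, since $\Delta_yU_{i+1,i'}=U_{i+1,i'+1}=\Delta_xU_{i,i'+1}$. Then $U=U_{0,0}$ satisfies $\mathsf d_0U=f$ and $\|U\|_{\mathcal X_0}\le C\|f\|_{\mathcal X_1}$.

\emph{Step 3: the perturbation.} By \eqref{mult} on each cell,
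$$
\|V_1U\|_{-m,s',j+m}\le C\|V_1\|\,\|U\|_{m,s',j},
$$
and similarly for $V_2$. Since $V_1$ commutes with $\Delta_y$ and $V_2$ with $\Delta_x$, the map $\mathsf d-\mathsf d_0$ has norm $\epsilon\le C(\|V_1\|+\|V_2\|)$ from $\mathcal X_0$ to $\mathcal X_1$ and from $\mathcal X_1$ to $\mathcal X_2$.

Let $\mathsf df=0$, so that $\|\mathsf d_0f\|\le\epsilon\|f\|$. Choose $f'$ with $\mathsf d_0f'=\mathsf d_0f$ and $\|f'\|\le C\epsilon\|f\|$, and solve $\mathsf d_0U=f-f'$. Then
\begin{equation}\label{step}
\|U\|_{\mathcal X_0}\le C\|f\|_{\mathcal X_1},\qquad\|f-\mathsf dU\|_{\mathcal X_1}\le C\epsilon\|f\|_{\mathcal X_1},\qquad\mathsf d(f-\mathsf dU)=0 .
\end{equation}
For small $\epsilon$ we iterate and sum. Finally, $\|f\|_{\mathcal X_1}\le C(\|f_1\|_{-m,m,0}+\|f_2\|_{m,-m,0})$ because $\tau\ge1$.
\end{proof}

We now fix a family of tubes. For $0<s\le1$ let $\vartheta_s(t)=s\log(1+e^{t/s})$. The function $\log\vartheta_s$ is concave, because $\vartheta_s'$ is log-concave. Its derivative of order $i\ge1$ is $O((\vartheta_s+s)^{-i})$, as one sees by scaling to $s=1$ and treating $t\le1$ and $t\ge1$ separately. Therefore
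\begin{equation}\label{radius}
\rho_s(y)=c_1\,\vartheta_s(\tfrac14-y_n)^3e^{-|y|^2}
\end{equation}
is admissible for all $0<s\le1$, if $c_1>0$ is small. Put $r_0=10^{-5}c_1$.

\begin{Proposition}\label{runge}
There is $\varepsilon_1>0$ with the following property. Let $\|V_1\|,\|V_2\|\le\varepsilon_1$ and $0<s\le1$. Then every joint solution in $T_{\rho_s}$ is the limit, in $H^{m,m}$ of a neighbourhood of
$$
K_0=\{(y,y):|y|\le1\}\cup(\overline B_{2r_0}\times\overline B_{2r_0}),
$$
of joint solutions defined near $\overline B_2\times\overline B_2$.
\end{Proposition}

\begin{proof}
Let $\rho$ be admissible and let $U$ be a joint solution near $\{|y|\le4,\ |z|\le1-10^{-4}\}$. Choose a cutoff $\chi$ supported in this set and equal to one on $\{|y|\le3,\ |z|\le1-10^{-3}\}$. Solve $\mathsf dU'=\mathsf d(\chi U)$ by Proposition~\ref{solve}. On the support of the right side, $\omega^{1/2}\le10^{-3\Lambda}$. On $\{|y|\le2,\ |z|\le1/2\}$ we have $\omega^{1/2}\ge(2e^4)^{-\Lambda}$. Changing between the cell norms and fixed Sobolev norms costs only a power of $\Lambda$. Hence the joint solutions $\chi U-U'$ in $T_\rho$ converge to $U$ in $\{|y|<2,\ |z|<1/2\}$ as $\Lambda\to\infty$.

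Consider the continuous path of radii formed by
\begin{gather*}
\rho_{s'}\quad(s\le s'\le1),\qquad c_1\vartheta_1(\tfrac14-y_n)^{3\theta}e^{-|y|^2}\quad(1\ge\theta\ge0),\\
c_1Re^{-|y/R|^2}\quad(1\le R\le10/c_1).
\end{gather*}
The first two families are admissible if $c_1$ is small. The third becomes admissible after a dilation by $R$, which changes $\|V_j\|$ by a bounded factor. All these radii exceed $100r_0$ on $B_{2r_0}$, so the sets on which we have convergence contain a common neighbourhood of $K_0$. By compactness, finitely many applications of the first paragraph lead from $T_{\rho_s}$ to the last tube, which contains $\overline B_2\times\overline B_2$.
\end{proof}

\section{A local uniqueness result}\label{local}

\begin{Proposition}\label{locuniq}
Let $\|V_1\|,\|V_2\|\le\varepsilon_1$, and let $V=A\cdot D+q\in\mathcal V$ have coefficients supported in $\overline B_1$. Suppose that
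\begin{equation}\label{hyp}
|\<Vu_1,u_2\>|\le C\|u_1\|_{H^m(B_{r_0})}\|u_2\|_{H^m(B_{r_0})}
\end{equation}
whenever $u_j\in H^m(B_2)$ and $L_ju_j=0$. Then $A$ and $q$ vanish near $e_n$.
\end{Proposition}

We keep these hypotheses throughout the section. For smooth $U$ put
$$
\mu(U)=\<q,U|_{x=y}\>+\<A,(D_xU)|_{x=y}\>,
$$
so that $\mu(u_1\otimes u_2)=\<Vu_1,u_2\>$. To extend $\mu$ to joint solutions we mollify. Fix $\epsilon=\delta/(8n)$ and an integer $M\ge(m+1)/\epsilon$. Let $S_{h'}$ be convolution, in both $x$ and $y$, with a smooth kernel at scale $h'$ which is supported in $B_{h'}$, has integral one, and has vanishing moments of orders $1,\dots,M$.

For small $h$, take a boundedly overlapping family of balls $B$ of radius $h/4$, centred in $\overline B_1$, whose concentric halves cover $\overline B_1$. Put
$$
[U]_h^2=h^{-n}\sum_B\|U\|^2_{H^{m,m}_\scl(B\times B)}.
$$

\begin{Proposition}\label{functional}
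Let $U$ be a joint solution in $\{|y|<2,\ |v|<h\}$. Then the limit $\mu(U)=\lim_{h'\to0}\mu(S_{h'}U)$ exists, and for $h'\le h/100$,
\begin{equation}\label{mu1}
\begin{gathered}
|\mu(U)|\le Ch^{-m}[U]_h,\\
|\mu(U)-\mu(S_{h'}U)|\le C\big((h'/h)^\delta+h^{-m}(h'/h)^M\big)[U]_h .
\end{gathered}
\end{equation}
If $U$ is a joint solution in $T_{\rho_s}$, then, with $C$ independent of $s$,
\begin{equation}\label{mu2}
|\mu(U)|\le C\|U\|_{H^{m,m}(B_{2r_0}\times B_{2r_0})}.
\end{equation}
\end{Proposition}

\begin{proof}
Take a partition of unity $\chi_B$ at scale $h$, with $\chi_B$ supported in $\frac12B$. Let $L_ju_j=0$ in $\frac34B$ and $\|u_j\|_{H^m_\scl(\frac34B)}=1$. By \eqref{mult}, $|\<Vu_1,\chi_Bu_2\>|\le Ch^{-m}$.

Apply a fundamental solution of $\Delta^m$ to a cutoff of $V_ju_j$. By \eqref{mult}, this shows that in $\frac23B$ the function $u_j$ is the sum of a polyharmonic function of norm $O(1)$ and a function of $H^m_\scl$ norm $O(h^m)$. Hence mollification changes $u_j$, in $H^{m-\delta}_\scl(\frac35B)$, by $O(h^m(h'/h)^\delta+(h'/h)^M)$. By \eqref{mult}, it changes $\<Vu_1,\chi_Bu_2\>$ by $O((h'/h)^\delta+h^{-m}(h'/h)^M)$.

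By Proposition~\ref{HS}, these bounds for bilinear forms pass to joint solutions in $B\times B$. Summing over the $O(h^{-n})$ balls gives \eqref{mu1}. Similarly, \eqref{hyp} and Proposition~\ref{HS} give \eqref{mu2} for joint solutions defined near $\overline B_2\times\overline B_2$. The general case follows from Proposition~\ref{runge} and \eqref{mu1}.
\end{proof}

Next we construct approximate joint solutions with prescribed behaviour on the diagonal. Let $1\le\lambda\le1/h$, let $(\xi,\eta)$ be dual to $(x,y)$, and put $\varpi=\min(\<\xi+\eta\>,1/h)$. Define
$$
\|U\|'_{s,s',j}=h^{j-n/2}\big\|\<h\xi\>^s\<h\eta\>^{s'}\varpi^{m-j}\,\mathcal F(e^{-\lambda(y_n-1)}U)\big\|_{L^2(\R^{2n})}.
$$
On a tube $\{|v|<Rh\}$ we use the infimum over extensions. Multiplication by $\chi(v/h)$, $\chi\in C_0^\infty$, is bounded in these norms, since it does not change $\xi+\eta$.

\begin{Proposition}\label{approx}
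Let $d>0$, $\varphi\in C_0^\infty(\{y_n>1-d\})$, and let $U^0$ be $\varphi(y)$ or $h^{-1}v_i\varphi(y)$. Put $\mathcal M=\lambda^{6m}e^{\lambda d}$. For every $N$ and all small $h$ there is $U$ in $\{|v|<h\}$ with
$$
\|U-U^0\|'_{m,m,0}\le Ch^{\delta/2}\mathcal M,\qquad\|L_1U\|'_{-m,m,m}+\|L_2U\|'_{m,-m,m}\le Ch^N\mathcal M ,
$$
where $C$ is independent of $h$ and $\lambda$.
\end{Proposition}

\begin{proof}
We first prove \eqref{K1} and \eqref{K2} in the primed norms, for data on $\{|v|<Rh\}$ and solutions on $\{|v|<Rh/4\}$. The constants may depend on $R$. What has to be gained is the factor $h/\varpi$, which is at least $h^2$. For \eqref{K2} it therefore suffices to cut off in $v$ and convolve in $x$ with a Newtonian kernel truncated at radius $10Rh$.

For \eqref{K1}, let $E$ be convolution with a Newtonian kernel smoothly truncated at radius $Rh/100$. Then $\Delta E=I-S$, where $S$ is smoothing at scale $h$. The function $E_xf_1+S_xE_yf_2$ satisfies the required bound and solves the system up to the error $S_xS_y(f_1,f_2)$. The Fourier transform of this error decays rapidly in $h\xi$ and $h\eta$.

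Remove the factor $e^{\lambda(y_n-1)}$ and take the Fourier transform in $y$ at fixed $v$. With $k=\lambda e_n+i(\xi+\eta)$, we are left with a compatible system
$$
\Delta_vU=g_1,\qquad(k-\nabla_v)^2U=g_2
$$
in a ball of radius comparable to $h$. Solve the first equation by a Newtonian potential. The remaining right side in the second equation is harmonic, and we remove it by \eqref{fixedk}, rescaled. Since $|k|\ge\varpi$, interior estimates bound the solution in any $H^{i}_\scl$, $i\ge2$, by $Ch\varpi^{-1}\<hk\>^2\|g\|_{H^i_\scl}$. Choosing solutions of least norm makes them measurable in $k$. The powers of $\<hk\>$ are absorbed by the rapid decay, and \eqref{K1} follows.

We next claim that
\begin{equation}\label{gain}
\|V_1U\|'_{-m,s',j+m}\le Ch^{\delta/2}\|U\|'_{m,s',j},\qquad0\le j\le m,
\end{equation}
and likewise for $V_2$. Fix $\eta$ and test against a second function of $x$. The two functions carry the weights $\varpi^{m-j}$ and $\varpi^j$, both at least one. Split each of them according to whether $\varpi\le h^{-1/2}$. If one factor lies in this region, its Fourier transform is supported in a ball of radius $h^{-1/2}$, and the second part of Proposition~\ref{multprop} gains $h^{\delta/2}$. If neither does, the weights gain $h^{m/2}$ and we use \eqref{mult}. This proves \eqref{gain}.

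Define $\mathcal X_0,\mathcal X_1,\mathcal X_2$ as before, with the primed norms. Steps 2 and 3 in the proof of Proposition~\ref{solve} now give \eqref{step} with $Ch^{\delta/2}$ in place of $\epsilon$, on a tube which is thinner by a fixed factor. Direct differentiation gives $\|U^0\|_{\mathcal X_0}\le C\mathcal M$ and $\|\mathsf d_0U^0\|_{\mathcal X_1}\le Ch^{m-1}\mathcal M$. As $m\ge2$, we get $\|\mathsf dU^0\|_{\mathcal X_1}\le Ch^{\delta/2}\mathcal M$. Start with $R$ large, depending on $N$, and apply \eqref{step} finitely many times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{locuniq}]
Let $\Lambda=\log(1/h)$, $\lambda=K\Lambda$ and $s=1/(4\Lambda)$, where $K$ is large. Take $U$ from Proposition~\ref{approx}, with $N$ large depending on $K$. Below, $C_0$ denotes exponents independent of $K$ and $N$, and $C_K$ denotes exponents independent of $N$.

We use the admissible radii $\rho^\flat=he^{-|y|^2}$ and $\rho_s$. Both are bounded below by $h^{C_0(1+|y|)}e^{-|y|^2}$, and $\rho_s\le h^2$ for $y_n\ge0.49$. On a cell contained in $\{|v|<h\}$, the cell norms are bounded by $(\tau/h)^{C_0}e^{\lambda(y_n-1)}$ times the corresponding primed norms. Since $\omega=(1-|z|)^{2\Lambda}h^{2|y|^2}$, for either tube we have
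\begin{align*}
\int(\tau/h)^{2C_0}e^{2\lambda(y_n-1)}\omega\,dX&\le Ch^{-C_K},\\
\int_{y_n\le3/4}(\tau/h)^{2C_0}e^{2\lambda(y_n-1)}\omega\,dX&\le Ch^{K/2-C_0},
\end{align*}
after increasing the exponent $C_0$ on the right. Also $\omega\ge h^{10}$ where $|y|\le2$ and $|z|\le1/2$.

Proposition~\ref{solve} in $T_{\rho^\flat}$, applied to $\mathsf dU$, gives a joint solution $U_1$ such that
$$
U_1-U=O(h^{N-C_K}\mathcal M)\quad\text{in }H^{m,m}(\{|y|<2,\ |v|<\rho^\flat/2\}).
$$
Let $\chi(y_n)$ vanish for $y_n\le1/2$ and equal one for $y_n\ge2/3$. Then $\chi U$ is defined in $T_{\rho_s}$, and $\mathsf d(\chi U)-\chi\,\mathsf dU$ is supported in $1/2\le y_n\le2/3$. Proposition~\ref{solve} in $T_{\rho_s}$ gives a joint solution $U_2$ such that
$$
U_2-\chi U=O(h^{K/4-C_0}\mathcal M)\quad\text{in }H^{m,m}(\{|y|<2,\ |v|<\rho_s/2\}).
$$

As $\chi U=0$ on $B_{2r_0}\times B_{2r_0}$, \eqref{mu2} yields $\mu(U_2)=O(h^{K/4-C_0}\mathcal M)$. The function $(1-\chi)U$ obeys a bound of the same form, because of the weight $e^{\lambda(y_n-1)}$. Hence $U_1-U_2$ is a joint solution of size $O(h^{K/4-C_0}\mathcal M)$ in a tube of radius $h^{C_0}$ over $B_2$, and \eqref{mu1} applies to it. We conclude that, for every sufficiently large $K$,
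\begin{equation}\label{small}
|\mu(U_1)|\le Ch\mathcal M .
\end{equation}

Now let $h'=h^{1+\epsilon}$. We have $[U_1]_{ch}\le C\mathcal M$ for a small fixed $c$, since $e^{\lambda(y_n-1)}$ is bounded within distance $h$ of $\overline B_1$. By \eqref{mu1},
$$
|\mu(U_1)-\mu(S_{h'}U_1)|\le Ch^{\epsilon\delta}\mathcal M .
$$
For large $N$ we may replace $U_1$ by $U$ in the second term.

To compare $U$ with $U^0$, note that restriction to the diagonal is integration in $\xi$ at fixed $\xi+\eta$, and that $\<\xi+\eta\>\le C\varpi\<h\xi\>\<h\eta\>$. By the Cauchy--Schwarz inequality, for any $W$,
$$
\big\|e^{-\lambda(y_n-1)}(S_{h'}W)|_{x=y}\big\|_{H^m}\le C(h/h')^{n/2}\|W\|'_{m,m,0}.
$$
The same bound holds for $h'D_xS_{h'}W$. Since $q$ is supported in $\overline B_1$, a cutoff at scale $1/\lambda$ gives $\|e^{\lambda(y_n-1)}q\|_{H^{-m}}\le C\lambda^m$, and the same holds for $A$. We take $W=U-U^0$ and use $\epsilon(n/2+1)\le\delta/8$. Together with \eqref{small}, this gives
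\begin{equation}\label{final}
|\mu(S_{h'}U^0)|\le C\lambda^{7m}h^{\epsilon\delta-Kd}\big(1+h^{-1}\|e^{\lambda(y_n-1)}A\|_{H^{-m}}\big).
\end{equation}

Choose $d=\epsilon\delta/(2K)$ and $U^0=h^{-1}v_i\varphi$. Then $h\mu(S_{h'}U^0)$ tends to $-\sqrt{-1}\,\<A_i,\varphi\>$ as $h\to0$, and the limit is zero by \eqref{final}. Thus $A=0$ for $y_n>1-d_1$, with some $d_1>0$.

It follows that $\|e^{\lambda(y_n-1)}A\|_{H^{-m}}\le C\lambda^mh^{Kd_1}$. Increase $K$ so that $Kd_1\ge2$, put $d=\epsilon\delta/(2K)$ again, and take $U^0=\varphi$. Then $\mu(S_{h'}U^0)\to\<q,\varphi\>$, and \eqref{final} shows that $q=0$ for $y_n>1-d$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}
Write $\mathcal L_j=(-1)^m\mathcal L_{A_j,q_j}=\Delta^m+V_j$ and $V=V_1-V_2$, and let $\supp V$ be the union of the supports of its coefficients. Fix $x_*\in\Gamma$ and put $\Omega'=\Omega\cup B(x_*,\varrho)$. We take $\varrho$ so small that $\p\Omega\cap\overline B(x_*,\varrho)\subset\Gamma$ and that $\mathcal L_j:H_0^m(\Omega')\to H^{-m}(\Omega')$ is invertible; see Appendix~\ref{appB}. Call the inverse $G_j$. It suffices to show that $V=0$ in $\Omega'$.

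Choose a ball $O\Subset\Omega'\setminus\overline\Omega$, and let $W$ be the component of $\Omega'\setminus\supp V$ which contains $O$.

\begin{Proposition}\label{green}
If $f\in H^{-m}$ has compact support in $W$, then $G_1f=G_2f$ and $G_1^tf=G_2^tf$ in $W$.
\end{Proposition}

\begin{proof}
First let $f\in C_0^\infty(O)$ and $u_1=G_1f$. The trace $\gamma(u_1|_\Omega)$ is supported in $\Gamma$. Replace $u_1$ inside $\Omega$ by the solution of $\mathcal L_2u=0$ with the same trace, and call the result $u_2\in H_0^m(\Omega')$. For $w\in C_0^\infty(\Omega')$ the trace $\gamma w$ is also supported in $\Gamma$, and
$$
\<\mathcal L_2u_2-\mathcal L_1u_1,w\>=(-1)^m\<(\mathcal N_{A_2,q_2}-\mathcal N_{A_1,q_1})\gamma u_1,\gamma w\>=0 .
$$
Thus $u_2=G_2f$, and $(G_1-G_2)f=0$ in $O$. This function solves $\mathcal L_1u=0$ in $W$, so it vanishes in $W$ by unique continuation.

Now let $g\in H^{-m}$ have compact support in $W$. By the above, $(G_1^t-G_2^t)g=0$ in $O$, and hence in $W$ by unique continuation again. Transposing once more completes the proof.
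\end{proof}

Suppose that $W\ne\Omega'$. Then some open ball $W'\subset W$ has a boundary point in $\Omega'\cap\supp V$. We move this point to the origin and put the centre of $W'$ on the positive $x_n$-axis. Then we make the dilation $x\mapsto x/R$ with $R$ small, and keep the notation. Now $B_3\subset\Omega'$, $B(e_n,1)\subset W'$, and $\|V_j\|\le CR^m$ by \eqref{scale}. Below, constants denoted by $C$ may depend on $R$, but $\theta$, $\alpha$ and $M$ do not.

\begin{Proposition}\label{transfer}
There is $0<\theta<1/4$ such that the following holds for all small $R$. If $u\in H^m(B_1)$ and $\mathcal L_1u=0$, then there is a solution $\tilde u$ of $\mathcal L_2\tilde u=0$ in $B_\theta$ with
$$
\tilde u=u\ \text{ in }B_\theta\cap W',\qquad\|\tilde u\|_{H^m(B_\theta)}\le C\|u\|_{H^m(B_1)}.
$$
The same is true with $\mathcal L_2^t,\mathcal L_1^t$ in place of $\mathcal L_1,\mathcal L_2$.
\end{Proposition}

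\begin{proof}
Assume $\|u\|_{H^m(B_1)}=1$, and let $S=B(\frac58e_n,\frac1{20})$. We begin with a quantitative Runge approximation, by the duality argument of \cite{RS}. Let $g\in H^{-m}$ be supported in $\overline B_{1/4}$ and put $w=G_1^tg$. Take $\chi\in C_0^\infty(B_{3/4})$ equal to one near $\overline B_{1/2}$. Then $\<g,u\>=\<w,[\mathcal L_1,\chi]u\>$. Proposition~\ref{three}, applied along chains of balls in $\{1/4<|x|<1\}$, gives $\alpha>0$ and $M$ such that, for all $i\ge0$,
$$
|\<g,u\>|\le C\|w\|_{H^m(S)}^\alpha\|g\|_{H^{-m}}^{1-\alpha}\le C\big(e^{Mi}\|w\|_{H^m(S)}+e^{-i}\|g\|_{H^{-m}}\big).
$$
By the Hahn--Banach theorem there are $f_i$, supported in $\overline S\subset W$, with
$$
\|f_i\|_{H^{-m}}\le Ce^{Mi},\qquad\|u-G_1f_i\|_{H^m(B_{1/4})}\le Ce^{-i}.
$$

The functions $G_2(f_{i+1}-f_i)$ solve $\mathcal L_2u=0$ in $B_{1/4}$ and are $O(e^{Mi})$ there. By Proposition~\ref{green} they are $O(e^{-i})$ in $B_{1/4}\cap W'$. Apply Proposition~\ref{three} to the ball $B(e_n/20,1/20)$, with an exponent close to one. It shows that they are $O(e^{-i/2})$ in $H^m(B_\theta)$ for some $\theta>0$. We take $\tilde u=\lim G_2f_i$. The second statement is proved in the same way.
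\end{proof}

Put $r=r_0\theta/4$ and $a=re_n$, so that $B(a,r)\subset W'\cap B_{\theta/4}$. Let $\chi_0\in C_0^\infty(B_2)$ equal one near $\overline B_1$, and let $V'=\chi_0V\chi_0$. Suppose that $u_1,u_2\in H^m$ satisfy $\mathcal L_1u_1=0$ and $\mathcal L_2^tu_2=0$ in $B_2\setminus\overline B(a,r/2)$. We claim that
\begin{equation}\label{far}
|\<V'u_1,u_2\>|\le C\|u_1\|_{H^m(F)}\|u_2\|_{H^m(F)},\qquad F=B_2\setminus\overline B_{\theta/2}.
\end{equation}

Let $\chi'$ vanish near $\overline B(a,r/2)$ and equal one outside $B(a,3r/4)$. Write
$$
\mathcal L_1(\chi_0\chi'u_1)=g_1+g_1',\qquad\mathcal L_2^t(\chi_0\chi'u_2)=g_2+g_2',
$$
where $g_j$ is supported in $B_2\setminus\overline B_1$ and $g_j'$ in $B(a,r)$. Then $\|g_j\|_{H^{-m}}\le C\|u_j\|_{H^m(F)}$. Since $\chi'=1$ near $\supp V$ and $G_2VG_1=G_2-G_1$,
$$
\<V'u_1,u_2\>=\<(G_2-G_1)(g_1+g_1'),g_2+g_2'\>.
$$
The term with $g_1',g_2'$ vanishes by Proposition~\ref{green}, and the term with $g_1,g_2$ obeys \eqref{far}.

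For the term with $g_1,g_2'$, apply Proposition~\ref{transfer} to $G_1g_1$. It follows that $(G_2-G_1)g_1$ agrees in $B(a,r)$ with a solution $w$ of $\mathcal L_2w=0$ in $B_\theta$, of norm at most $C\|g_1\|_{H^{-m}}$. Take $\chi\in C_0^\infty(B_\theta)$ equal to one near $\overline B_{\theta/2}$. Testing the equation for $w$ against $\chi\chi'u_2$ gives
$$
\<w,g_2'\>=-\<w,[\mathcal L_2^t,\chi]u_2\>,
$$
which obeys \eqref{far}. The last term is treated in the same way, using the second statement of Proposition~\ref{transfer}. This proves \eqref{far}.

Finally we apply the Kelvin transform $\mathcal Ku(z)=|z|^{2m-n}u(a-rz/|z|^2)$. It satisfies $\Delta^m\mathcal Ku=r^{2m}|z|^{-4m}\mathcal K\Delta^mu$; see \cite[Chapter~6]{GGS}. Under the inversion, the origin corresponds to $e_n$ and the complement of $B(a,r)$ goes into $\overline B_1$. The set $F$ goes into $B_{r_0}$, and $B_2\setminus\overline B(a,r/2)$ goes into $\{r/3<|z|<2\}$.

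Transform $\mathcal L_1$ and $\mathcal L_2^t$, and multiply their lower order terms by a fixed cutoff in $C_0^\infty(\R^n\setminus\{0\})$ which equals one on this annulus. We obtain operators $L_1,L_2$ as in Section~\ref{tubes}. Since $r$ does not depend on $R$, their perturbations have norm $O(R^m)$, which is at most $\varepsilon_1$ for small $R$. The form $\<V'u_1,u_2\>$ becomes the form of an element of $\mathcal V$ supported in $\overline B_1$, and \eqref{far} becomes \eqref{hyp}. By Proposition~\ref{locuniq}, $V'$ vanishes near the origin. This contradicts $0\in\supp V$. Hence $W=\Omega'$, and Theorem~\ref{main} is proved.\qed

\appendix
\section{Mapping properties of the perturbations}\label{appA}

\begin{Proposition}\label{multprop}
For $V\in\mathcal V$ and $0<h\le1$,
\begin{equation}\label{mult}
|\<Vu,w\>|\le C\|V\|h^{-m}\|u\|_{H^{m-\delta}_\scl}\|w\|_{H^{m-\delta}_\scl}.
\end{equation}
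If $\hat u$ or $\hat w$ is supported in a ball of radius $R$, with any centre, the right side may be multiplied by $(Rh)^\delta$. The bound \eqref{mult} also holds for $e^{\varphi/h}Ve^{-\varphi/h}$ if $\nabla\varphi$ and its derivatives are bounded. If $\varphi$ is linear with bounded gradient, so does the improved bound.
\end{Proposition}

\begin{proof}
We use the Kato--Ponce inequality \cite{GO}. For $\sigma>0$ and exponents in $(1,\infty)$ with $1/p'=1/p_1+1/p_2=1/p_3+1/p_4$, it states that
$$
\|fg\|_{W^{\sigma,p'}}\le C\big(\|f\|_{W^{\sigma,p_1}}\|g\|_{L^{p_2}}+\|f\|_{L^{p_3}}\|g\|_{W^{\sigma,p_4}}\big).
$$
Let $1/p'=1-\delta/n$ and $1/r=1/2-\delta/n$. Apply it to $uw$ with $\sigma=m-\delta$, and to $wDu$ with $\sigma=m-1-\delta$, each pair of exponents being $2$ and $r$. For \eqref{mult}, put the factor without the derivatives of order $\sigma$ in $L^r$ and use $H^\delta\subset L^r$. For the second statement, put the band limited factor in $L^r$ and use Bernstein's inequality, which costs $R^\delta$ instead of $h^{-\delta}$. Conjugation replaces $Du$ by $Du+ih^{-1}u\nabla\varphi$, which obeys the same bounds as $Du$.
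\end{proof}

Suppose the coefficients are supported in $\overline\Omega$. A function in $H^m(\R^n)$ which vanishes in $\Omega$ is a limit of test functions supported off $\overline\Omega$. Hence $\<Vu,w\>$ depends only on $u|_\Omega$ and $w|_\Omega$, and it is a bounded form on $H^m(\Omega)$.

Under a dilation by $0<R\le1$, the perturbation of $\Delta^m$ becomes $V_R=R^{2m-1}A(R\,\cdot)\cdot D+R^{2m}q(R\,\cdot)$. By duality with the Sobolev spaces of positive order,
\begin{equation}\label{scale}
\|V_R\|\le CR^m\|V\|.
\end{equation}

\begin{Proposition}\label{HS}
Let $B'\Subset B$ be concentric balls, and let $\mathcal O_j(B)\subset H^m(B)$ be the space of solutions of $L_ju=0$. Every bounded bilinear form on $\mathcal O_1(B')\times\mathcal O_2(B')$ defines a bounded functional on the joint solutions in $H^{m,m}(B\times B)$, and finite sums of products are dense in this space. The bounds are uniform for balls of radii comparable to $h\le1$ with a fixed ratio, in the norms $H^m_\scl$.
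\end{Proposition}

\begin{proof}
By \eqref{scale} we may rescale to fixed balls. The joint solutions form the Hilbert tensor product $\mathcal O_1(B)\otimes\mathcal O_2(B)$. It therefore suffices to show that restriction from $B$ to $B'$ is a Hilbert--Schmidt operator on solutions. By \eqref{mult} and ellipticity, the $H^m$ norm of a solution on a ball is bounded by its $H^{m-\delta}$ norm on any larger ball. The embedding of $H^m$ into $H^{m-\delta}$ on a ball has singular values $O(i^{-\delta/n})$. Composing more than $n/(2\delta)$ restrictions between nested balls gives the claim.
\end{proof}

\section{Well-posedness and unique continuation}\label{appB}
By \eqref{mult} with $h=1$, the operator $\mathcal L_{A,q}$ satisfies G\aa rding's inequality. On any bounded open set it is a compact perturbation of $(-\Delta)^m:H_0^m\to H^{-m}$, and so it is Fredholm of index zero. If it is injective on $H_0^m(\Omega)$, the Dirichlet problem is uniquely solvable. The weak equation then shows that $\<\mathcal N_{A,q}f,g\>$ does not depend on the extension of $g$.

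The operator remains injective on $H_0^m(\Omega\cup B(x_*,\varrho))$ for small $\varrho$. Otherwise there would be null solutions of unit $L^2$ norm along a sequence $\varrho\to0$. By G\aa rding's inequality they are bounded in $H^m$, so a subsequence converges in $L^2$ and weakly in $H^m$. The limit is a nonzero solution in $\Omega$ supported in $\overline\Omega$. It thus lies in $H_0^m(\Omega)$, a contradiction.

\begin{Proposition}\label{three}
Let $V\in\mathcal V$ have sufficiently small norm. For every $0<\alpha<1$ there is $\theta>0$, independent of $V$, such that all solutions of $(\Delta^m+V)u=0$ in $B_3$ satisfy
$$
\|u\|_{H^m(B_{1+\theta})}\le C\|u\|_{H^m(B_1)}^\alpha\|u\|_{H^m(B_3)}^{1-\alpha}.
$$
\end{Proposition}

\begin{proof}
We use the Carleman estimate of Salo and Tzou \cite[Lemma~2.1]{ST} for the limiting weight $\varphi=-\log|x|$, with the convexification parameter fixed. For real $s$, small $h$ and $w\in C_0^\infty(\{1/2<|x|<3\})$, it gives
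$$
h\|w\|_{H^{s+2}_\scl}\le C\|e^{\varphi/h}h^2\Delta(e^{-\varphi/h}w)\|_{H^s_\scl}.
$$
As in \cite{As}, we iterate it $m$ times and absorb $V$, here by Proposition~\ref{multprop}. The result is
$$
\|w\|_{H^m_\scl}\le Ch^m\|e^{\varphi/h}(\Delta^m+V)(e^{-\varphi/h}w)\|_{H^{-m}_\scl}.
$$
Apply this to $w=e^{\varphi/h}\chi u$, where $\chi$ is supported in $\{1-\theta<|x|<3\}$ and equals one on $\{1-\theta/2\le|x|\le2\}$. We get
$$
\|u\|_{H^m(B_{1+\theta})}\le Ch^{-C}\Big(\Big(\frac{1+\theta}{1-\theta}\Big)^{1/h}\|u\|_{H^m(B_1)}+\Big(\frac{1+\theta}2\Big)^{1/h}\|u\|_{H^m(B_3)}\Big).
$$
Optimizing in $h$ gives the inequality with an exponent which tends to one as $\theta\to0$.
\end{proof}

By \eqref{scale}, Proposition~\ref{three} applies on all small balls, for every $V\in\mathcal V$. In particular, a solution in a connected open set which vanishes in a nonempty open subset vanishes identically.

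\end{document}
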